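\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Core}{\mathrm{Core}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Stabilizing risk-sharing pools by marginal costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

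\begin{document}
\maketitle

\begin{abstract}
A risk pool holds together only if its cost can be divided so that no subgroup prefers to leave. \citet{BWL2026} show that convex risk measures always permit such a division: the risk-sharing game is totally balanced, and every subgame has a nonempty core. Their proof combines an existence theorem for optimal risk allocations, a mixing argument over balanced families, and the Bondareva--Shapley Theorem. We give a direct proof under the same assumptions. The coalition costs are the values of one sublinear function at the vertices of the unit cube, and the slope of this function at a coalition is a stable division of that coalition's cost. The method goes back to Aubin's fractional coalitions. It needs no optimal allocations, prices, or linear programming duality, and the two elementary lemmas it uses are proved in full.
\end{abstract}

\section{Introduction}\label{sec:introduction}

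Insurers, firms, and governments pool their losses because the pooled position costs less to carry than the separate ones. They must then agree on who pays what. Any group that is charged more than it would pay in a pool of its own has a reason to withdraw. Can the charges always be set so that no group has such a reason?

\citet[Theorem~3]{BWL2026} answer yes when the participants use convex risk measures, which may differ across participants. This total-balancedness theorem is their general existence result, and it is the starting point for their study of pools that admit new members. This paper gives a simpler proof of it.

The idea is to let the number of agents of each type vary continuously. Describe agent $i$ by the convex set $K_i$ of pairs consisting of a net trade and a bound on her cost after that trade. A pool with a mass $t_i$ of agents of type $i$ is then described by $\sum_i t_iK_i$, and its cost $F(\bm t)$ is the lowest cost in this set at zero net trade. Since every convex set $K$ satisfies
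\begin{equation}\label{eq:convex-identity}
aK+bK=(a+b)K,\qquad a,b\ge0,
\end{equation}
the function $F$ is sublinear. It therefore lies above a linear function that touches it at $\bm t=(1,\dots,1)$. Charge each agent her coefficient in this linear function. Touching means that the charges add up to the cost of the pool, and lying below $F$ means that no subgroup is overcharged. Apart from checking that $F$ is finite, this is the whole proof.

\subsection{Contributions and literature}\label{ss:contributions}

Our contribution is the proof; the theorem is that of \citet{BWL2026}. Their argument follows the pattern of \citet{ShapleyShubik1969} and \citet{Csoka2009}, which \citet{Meng2026} also uses for insurance pools. It has three stages. First, an optimal allocation is selected for every coalition, using the exactness theorem of \citet{FilipovicSvindland2008}, which rests on comonotonic improvement and a compactness argument. Second, these allocations are mixed along an arbitrary balanced family of coalitions. Third, the theorem of \citet{Bondareva1963} and \citet{Shapley1967}, a form of linear programming duality, converts the resulting inequalities into a core element.

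In the proof below, the first stage disappears and the second is replaced by \eqref{eq:convex-identity}. The third is replaced by the existence of a slope for a finite convex function at an interior point, which we obtain from a single comparison of difference quotients. The logical order is also reversed: a core element comes first, and balancedness follows by summing its inequalities. One could remove the first stage from the earlier proof by mixing nearly optimal allocations, but the other two stages would remain. Both proofs need the same bound by the mean to make the game real valued. It is quoted in the earlier paper and proved here.

The ideas we use are classical. Fractional coalitions are due to \citet{Aubin1979,Aubin1981}, who showed that a concave, positively homogeneous worth function has a nonempty core, given by its superdifferential, and applied fractional coalitions to markets. This is the closest antecedent of our argument. \citet{Denault2001} uses Aubin's approach to allocate capital under a single coherent risk measure, and \citet{Kalkbrener2005} obtains capital allocations from the Hahn--Banach Theorem. In those two papers, sublinearity is a hypothesis on the risk measure. Here the risk measures are heterogeneous, extended valued, and not positively homogeneous, and sublinearity comes from adding their epigraphs. \citet{AnilyHaviv2014} give a related criterion in which players are cloned an integer number of times. \citet{Boonen2017} studies the risk-sharing game for distortion risk measures together with its competitive equilibria. Equilibrium prices give another route to the core, but they need not exist in the present generality (Example~\ref{ex:no-prices}).

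Section~\ref{sec:preliminaries} states the assumptions and the two lemmas. Section~\ref{sec:games} introduces the function $F$, states the theorem, and relates the resulting charges to prices. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app:proofs} contains the proofs.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Risk measures}

Let $[n]=\{1,\dots,n\}$. Agent $i\in[n]$ starts with a loss $\zeta_i$ and evaluates losses by a functional $\rho_i$. We work under Assumption~1 of \citet{BWL2026}, restated here.

\begin{assumption}\label{ass:standing}
Losses belong to $\X=L^p(\Omega,\mathcal F,\P)$, where $p\in[1,\infty]$ and the probability space is standard and atomless. Each $\rho_i:\X\to(-\infty,\infty]$ is convex, lower semicontinuous, law invariant, and finite at $\zeta_i$. It is also cash additive: $\rho_i(0)\in\R$, and $\rho_i(Y+c)=\rho_i(Y)+c$ for every constant $c$.
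\end{assumption}

We use lower semicontinuity only in the norm topology, so its weak and weak-star versions are covered as well. Monotonicity is not assumed. The first lemma serves only to keep costs away from $-\infty$.

\begin{lemma}\label{lemma:mean}
Under Assumption~\ref{ass:standing}, $\rho_i(Y)\ge\rho_i(0)+\E[Y]$ for all $i\in[n]$ and $Y\in\X$.
\end{lemma}

This bound is well known, as is the technique of averaging rearrangements by which we prove it; see, e.g., \citet{JST2006}.

\subsection{Supporting slopes}

Write $\one=(1,\dots,1)$, and let $\one_A$ be the indicator vector of a set $A$ of coordinates.

\begin{lemma}\label{lemma:slope}
If $F:\R_+^m\to\R$ is convex, then there is $\bm x\in\R^m$ such that
\begin{equation}\label{eq:support}
F(\bm t)\ge F(\one)+\bm x\cdot(\bm t-\one),\qquad \bm t\in\R_+^m.
\end{equation}
\end{lemma}

This is the textbook existence of a subgradient at an interior point \citep[Theorem~23.4]{Rockafellar1970}. To leave nothing behind a citation, we prove it by choosing the coordinates of $\bm x$ one at a time, as in the usual proof of the Hahn--Banach Theorem.

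\section{Risk-sharing games}\label{sec:games}

\subsection{Coalition costs and fractional pools}

For a nonempty coalition $A\subseteq[n]$, the cost and the welfare gain are
\begin{equation}\label{eq:game}
C(A):=\inf\Big\{\sum_{i\in A}\rho_i(Y_i):\ Y_i\in\X,\ \sum_{i\in A}Y_i=\sum_{i\in A}\zeta_i\Big\},
\qquad
\nu(A):=\sum_{i\in A}\rho_i(\zeta_i)-C(A),
\end{equation}
and $C(\varnothing)=\nu(\varnothing)=0$. We extend $C$ from coalitions to arbitrary nonnegative masses of agents. Sums and scalar multiples of sets are taken elementwise.

\begin{definition}[Fractional pool cost]\label{def:F}
Let $K_i:=\{(Z,r)\in\X\times\R:\ \rho_i(\zeta_i+Z)\le r\}$. For $\bm t\in\R_+^n$, set
$$
K(\bm t):=\sum_{i\in[n]}t_iK_i,
\qquad
F(\bm t):=\inf\{r\in\R:\ (0,r)\in K(\bm t)\}.
$$
\end{definition}

Doubling $t_i$ doubles the number of agents of type $i$, and so doubles their capacity to bear risk along with their losses. This is why $F$ is positively homogeneous even when the $\rho_i$ are not.

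\begin{proposition}\label{prop:F}
Under Assumption~\ref{ass:standing}:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F(\one_A)=C(A)$ for every $A\subseteq[n]$;
\item $F$ is real valued;
\item $F$ is subadditive and positively homogeneous, hence convex.
\end{enumerate}
\end{proposition}

\subsection{Core existence and total balancedness}

\begin{definition}[Core and total balancedness]
For nonempty $B\subseteq[n]$, let $\nu^B$ be the restriction of $\nu$ to subsets of $B$. Its core is
$$
\Core(\nu^B):=\Big\{\bm w\in\R^B:\ \sum_{i\in B}w_i=\nu(B),\ \ \sum_{i\in A}w_i\ge\nu(A)\text{ for all }A\subseteq B\Big\}.
$$
Weights $\lambda_A\ge0$, $A\subseteq B$, are \emph{balanced on $B$} if $\sum_{A\subseteq B}\lambda_A\one_A=\one_B$. The cost game is \emph{totally balanced} if $\sum_{A\subseteq B}\lambda_AC(A)\ge C(B)$ for every nonempty $B$ and all weights balanced on $B$.
\end{definition}

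\begin{theorem}[\citealp{BWL2026}, Theorem~3]\label{thm:main}
Under Assumption~\ref{ass:standing}, $\Core(\nu^B)\ne\varnothing$ for every nonempty $B\subseteq[n]$, and $C$ is totally balanced.
\end{theorem}

The core element is $w_i=\rho_i(\zeta_i)-x_i$, where $\bm x$ is the slope that Lemma~\ref{lemma:slope} gives for the restriction of $F$ to the coordinates in $B$. When this restriction is differentiable at $\one_B$, the charge $x_i=\partial_iF(\one_B)$ is the marginal cost of admitting more agents like $i$.

The probabilistic assumptions enter only through Lemma~\ref{lemma:mean}. They can therefore be replaced by finiteness of a single number.

\begin{corollary}\label{cor:general}
Let $\X$ be any real vector space, and let each $\rho_i:\X\to(-\infty,\infty]$ be convex and finite at $\zeta_i$. If $C([n])>-\infty$, then $C$ is real valued and the conclusions of Theorem~\ref{thm:main} hold.
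\end{corollary}

\subsection{Marginal costs and dual prices}

The next two examples are not needed for the proof. In the first, marginal costs reproduce the Arrow--Debreu charges. In the second, they exist although no pricing density does. Write $X_{\bm t}:=\sum_it_i\zeta_i$ and $X_B:=\sum_{i\in B}\zeta_i$. By Definition~\ref{def:F}, $F(\bm t)$ is the infimum of $\sum_it_i\rho_i(Y_i)$ over positions $Y_i$ of finite cost with $\sum_it_iY_i=X_{\bm t}$.

\begin{example}[Mean--variance]
On $L^2$, let $\rho_i(Y)=\E[Y]+\gamma_i\Var(Y)$ with $\gamma_i>0$. For $\bm t\ne\bm0$, put $\vartheta_{\bm t}:=\sum_it_i/\gamma_i$. If $\sum_it_iY_i=X_{\bm t}$, the Cauchy--Schwarz inequality gives $\Var(X_{\bm t})\le\vartheta_{\bm t}\sum_it_i\gamma_i\Var(Y_i)$, with equality for $Y_i=X_{\bm t}/(\gamma_i\vartheta_{\bm t})$. Hence $F(\bm t)=\E[X_{\bm t}]+\Var(X_{\bm t})/\vartheta_{\bm t}$. With $\gamma_B:=1/\vartheta_{\one_B}$, we obtain
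$$
\partial_iF(\one_B)=\E[\zeta_i]+2\gamma_B\Cov(\zeta_i,X_B)-\frac{\gamma_B^2}{\gamma_i}\Var(X_B),\qquad i\in B.
$$
These are the cost shares derived by duality in \citet[Example~2]{BWL2026}.
\end{example}

\begin{example}[Worst case]\label{ex:no-prices}
On $L^1$, let $\rho_i(Y)=\esssup Y$ and $\zeta_i=a_iU$, where $a_i>0$ and $U$ is uniform on $(0,1)$. Assumption~\ref{ass:standing} holds. Sublinearity of the essential supremum shows that no trade improves on autarky, so $F(\bm t)=\sum_it_ia_i$ and $x_i=a_i$. A dual optimizer would be a probability density $\pi$ with $\E[\pi U]=1$, which is impossible because $U<1$. Thus the pricing construction of \citet[Theorem~5]{BWL2026}, which assumes a dual optimizer, does not cover all cases of Theorem~\ref{thm:main}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Under convex risk measures, the cost of a pool is a sublinear function of its composition, and every supporting slope of this function is a stable division of the cost. The existence of stable terms is thus a fact about a convex function of $n$ real variables, whatever the space of losses. Optimal allocations and state prices are useful for implementing those terms but are not needed to show that they exist. Whether charges can be chosen to fall as the pool grows is a separate question, and we have not revisited the sufficient conditions that \citet{BWL2026} give for it.

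\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:mean}]
Let $q$ be the quantile function of $Y$. Since the space is atomless, it carries a uniform random variable $U$ on $(0,1)$. For $m\ge1$, put $U_k:=(U+k/m)\bmod 1$ and $Y_m:=\frac1m\sum_{k=1}^mq(U_k)$. Each $q(U_k)$ has the law of $Y$, so convexity and law invariance give $\rho_i(Y_m)\le\rho_i(Y)$.

Let $g$ be $q$ truncated at $\pm M$. Almost surely, each interval $((j-1)/m,j/m)$, $j\in[m]$, contains exactly one $U_k$. Thus $\frac1m\sum_kg(U_k)$ is a Riemann sum of the monotone function $g$, and it is within $2M/m$ of $\int_0^1g$. By the triangle inequality,
$$
\|Y_m-\E[Y]\|_p\le 2M/m+2\|q-g\|_{L^p(0,1)}.
$$
The last term tends to zero as $M\to\infty$; for $p=\infty$, it vanishes for large $M$. Hence $Y_m\to\E[Y]$ in norm. Cash additivity and lower semicontinuity give $\rho_i(0)+\E[Y]=\rho_i(\E[Y])\le\rho_i(Y)$.
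\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:slope}]
Let $S_k:=\{\bm t\in\R_+^m:\ t_j=1\text{ for all }j>k\}$. Suppose $x_1,\dots,x_{k-1}$ have been chosen so that the convex function
$$
G(\bm t):=F(\bm t)-F(\one)-\sum_{i<k}x_i(t_i-1)
$$
is nonnegative on $S_{k-1}$. This holds for $k=1$, since $S_0=\{\one\}$. If $\bm s,\bm u\in S_k$ and $s_k<1<u_k$, the segment from $\bm s$ to $\bm u$ crosses $S_{k-1}$. Convexity at the crossing point gives $(u_k-1)G(\bm s)+(1-s_k)G(\bm u)\ge0$, that is,
$$
\frac{G(\bm s)}{s_k-1}\le\frac{G(\bm u)}{u_k-1}.
$$
Let $x_k$ be the infimum of the right-hand side over all such $\bm u$. It is a real number lying between the two sides for all such $\bm s$ and $\bm u$, so $G(\bm t)\ge x_k(t_k-1)$ on all of $S_k$. This completes the induction step, and the case $k=m$ is \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Each $K_i$ is convex and contains $(0,\rho_i(\zeta_i))$. In particular, $0K_i=\{(0,0)\}$ and $F(\bm0)=0$.

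(i) For nonempty $A$, we have $K(\one_A)=\sum_{i\in A}K_i$, so $F(\one_A)$ is the infimum in \eqref{eq:game} written with $Y_i=\zeta_i+Z_i$.

(ii) Zero trades give $F(\bm t)\le\sum_it_i\rho_i(\zeta_i)$. If $(0,r)=\sum_it_i(Z_i,r_i)$ with $(Z_i,r_i)\in K_i$, then Lemma~\ref{lemma:mean} and $\sum_it_iZ_i=0$ give $r\ge\sum_it_i(\rho_i(0)+\E[\zeta_i])$. Hence $F(\bm t)$ is finite.

(iii) By \eqref{eq:convex-identity}, $K(\bm s)+K(\bm t)=K(\bm s+\bm t)$. So if $(0,r)\in K(\bm s)$ and $(0,r')\in K(\bm t)$, then $F(\bm s+\bm t)\le r+r'$, and subadditivity follows by taking infima. Positive homogeneity follows from $K(\lambda\bm t)=\lambda K(\bm t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a nonempty $B\subseteq[n]$, and restrict $F$ to $\R_+^B$ by setting the other coordinates to zero. By Proposition~\ref{prop:F} and Lemma~\ref{lemma:slope}, there is $\bm x\in\R^B$ with
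$$
F(\bm t)\ge C(B)+\bm x\cdot(\bm t-\one_B),\qquad\bm t\in\R_+^B.
$$
Since $F(\bm0)=0$ and $F(2\cdot\one_B)=2C(B)$, the choices $\bm t=\bm0$ and $\bm t=2\cdot\one_B$ give $\bm x\cdot\one_B=C(B)$. The choice $\bm t=\one_A$ then gives $\bm x\cdot\one_A\le C(A)$ for every $A\subseteq B$. By \eqref{eq:game}, the vector $(\rho_i(\zeta_i)-x_i)_{i\in B}$ belongs to $\Core(\nu^B)$. Finally, for weights balanced on $B$,
\[
\sum_{A\subseteq B}\lambda_AC(A)\ge\bm x\cdot\sum_{A\subseteq B}\lambda_A\one_A=\bm x\cdot\one_B=C(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Without Lemma~\ref{lemma:mean}, the proof of Proposition~\ref{prop:F} still shows that $F:\R_+^n\to[-\infty,\infty)$ is subadditive and positively homogeneous, with $F(\one_A)=C(A)$. For $\bm t\in\R_+^n$ and $M>\max_it_i$,
$$
-\infty<M\,C([n])=F(M\one)\le F(\bm t)+F(M\one-\bm t).
$$
Hence $F$ is real valued, and the proof of Theorem~\ref{thm:main} applies unchanged.
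\end{proof}

\end{document}
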